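\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\G{\Gamma}
\def\E{\mathcal E}
\def\CT{\mathcal T}
\def\CQ{\mathcal Q}
\def\CX{\mathcal X}
\def\CO{\mathcal O}
\def\dR{\mathrm{dR}}
\def\ct{\operatorname{ct}}

\begin{document}

\title[ASD congruence relations for $\G_4$]{On Atkin and Swinnerton-Dyer congruence relations for $\G_4$: a proof by correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkin, Li and Long proved that two weight-3 cusp forms for a noncongruence subgroup $\G_4$ of $\G^1(5)$ are linked to an eigenform of level 256 by three-term Atkin and Swinnerton-Dyer congruences. We give a short proof, valid at every odd prime. A change of variables yields an algebraic correspondence which sends the two noncongruence forms to congruence forms, and the congruences are the Hecke relations carried back along it. The modularity of the associated Scholl representation follows from the same argument.
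\end{abstract}

\maketitle

\section{Introduction}

The Fourier coefficients of a Hecke eigenform of weight 3 obey, at each prime $p$ not dividing the level, a recursion $a(np)-Aa(n)+Ba(n/p)=0$. Noncongruence subgroups have no useful Hecke operators. Nevertheless Atkin and Swinnerton-Dyer \cite{ASD} discovered that such recursions can survive $p$-adically. In weight 3 their relation reads
\begin{equation}\label{asd}
\frac{a(np)-Aa(n)+Ba(n/p)}{(np)^2}\quad\text{is integral for all } n\ge1 .
\end{equation}
If this holds at some place above $p$, one speaks of the ASD congruence at $p$ given by $T^2-AT+B$.

Scholl \cite{Sch} attached $2d$-dimensional $l$-adic representations to a $d$-dimensional space of cusp forms. By comparing them with a $p$-adic cohomology group he obtained congruences with $2d+1$ terms. For $d>1$ it takes more work to cut these down to three terms and to identify $A$ and $B$. This has been done for some of the cyclic covers $\G_n$ of $\G^1(5)$. The case $n=2$ goes back to Stienstra and Beukers \cite{SB}, and $n=3$ is due to Li, Long and Yang \cite{LLY}.

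Atkin, Li and Long \cite{ALL} settled the case $n=4$. Here $S_3(\G_4)=\langle h_1,h_2,h_3\rangle$, where $h_2$ comes from $\G_2$. Their main theorem gives a basis of $\langle h_1,h_3\rangle$, depending on $p$ modulo 8, which satisfies \eqref{asd} with $A$ read off from an eigenform $f'$ of level 256. The proof starts from Scholl's theorem, splits the $l$-adic and $p$-adic spaces by quaternionic operators, and matches the pieces in each residue class. It then identifies the Galois representation by machine point counts and Livn\'e's criterion. Atkin, Li, Liu and Long \cite{ALLL} later placed the example in a general theory of quaternion multiplication, in which automorphy comes from Serre's conjecture and modularity lifting; see also \cite{LLL}.

We prove the theorem by relating the forms directly. Write $f'=g_1+2\sqrt{-2}\,g_3$, where $g_1,g_3$ have integer coefficients. We exhibit a correspondence from the elliptic surface of $\G_4$ to that of $\G(16)$ under which
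\begin{equation}\label{key}
h_1\longmapsto 2\cdot 8^{1/4}g_1,\qquad h_3\longmapsto 2\cdot 8^{3/4}g_3 .
\end{equation}
Correspondences commute with Frobenius, so the $h_j$ inherit the Hecke relations of the $g_j$, twisted by the action of Frobenius on $8^{1/4}$. This produces a single formula, Theorem \ref{uniform}, which specifies the constants at every place above $p$. The main theorem of \cite{ALL}, restated as Theorem \ref{main}, is an immediate consequence.

The proof of the congruences needs no Galois representation, modularity criterion, quaternionic operator or machine computation. Apart from classical facts on modular forms and elliptic surfaces, it uses only the formal properties of crystalline Frobenius listed in Sec.~4.1. It does not use Scholl's theorem, and it includes the prime $5$, which divides a cusp width. The modularity theorem of \cite{ALL} is deduced at the end.

Several ideas are borrowed. The map from cohomology to Eichler integrals is Scholl's \cite{Sch} (see also \cite{KS}); we construct it directly in the case needed. The role of the unit-root part as the kernel of an expansion map goes back to Katz \cite{Katz}. Stienstra and Beukers \cite{SB} obtained congruences by describing one surface in two ways. The eta quotients below belong to the hypergeometric family studied in \cite{AGLT, Ro}, where Hecke relations like those of Lemma \ref{hecke} also appear. Our change of variables was suggested by the quadratic transformations of Gauss and Kummer, notably ${}_2F_1(\frac14,\frac14;1;4\lambda(1-\lambda))={}_2F_1(\frac12,\frac12;1;\lambda)$. We know of no earlier occurrence of \eqref{key}.

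Sec.~2 introduces the forms and their Hecke relations. The two surfaces and the correspondence are constructed in Sec.~3, and Sec.~4 connects Frobenius with Fourier coefficients. The congruences are proved in Sec.~5 and modularity in Sec.~6.

\section{The forms and operators}

Each form is treated as a power series in its own uniformizer $u$. For an odd prime $p$ and $h=\sum_{n\ge1}a(n)u^n$, put
\[
Uh=\sum a(np)u^n,\qquad Vh=\sum a(n)u^{np},\qquad \tilde h=\sum \frac{a(n)}{n^2}u^n .
\]
Thus $\tilde h=\partial^{-2}h$, with $\partial=u\,d/du$, is the Eichler integral of $h$. We also put $T_p=U+\chi_{-4}(p)p^2V$.

\subsection{The noncongruence forms}
Let $w=e^{2\pi iz/5}$. Let $E_1=1-2w-6w^2+\cdots$ and $E_2=w-7w^2+\cdots$ be the weight-3 forms for $\G^1(5)$ which are nonzero at exactly one cusp, namely $\infty$ and $-2$ respectively. These are the two cusps of width 5. The group $\G_4$ is the stabilizer of $(E_2/E_1)^{1/4}$ in $\G^1(5)$, and
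\[
h_j=E_1^{1-j/4}E_2^{j/4}=u^j+\cdots,\qquad u=w^{1/4},\quad j=1,2,3 .
\]

\subsection{The congruence forms}
Now let $u=e^{2\pi iz/8}$, and define $f_j=\sum a_j(n)u^n$ by
\begin{align*}
f_1&=\eta(2z)^{12}\eta(z)^{-1}\eta(4z)^{-5}=u+u^9-10u^{17}-9u^{25}+\cdots,\\
f_3&=\eta(z)^5\eta(4z)=u^3-5u^{11}+5u^{19}+\cdots,\\
f_5&=\eta(2z)^{12}\eta(z)^{-5}\eta(4z)^{-1}=u^5+5u^{13}+8u^{21}+\cdots,\\
f_7&=\eta(z)\eta(4z)^5=u^7-u^{15}-u^{23}+\cdots .
\end{align*}
The usual criterion for eta quotients \cite[Theorems 1.64, 1.65]{Ono} places $f_j(8z)$ in $S_3(\G_0(256),\chi_{-4})$. In the variable $\tau=2z$, therefore, the $f_j$ are cusp forms for $\G(16)$ on which $T_p$ is the classical Hecke operator. Set
\[
g_1=f_1+4f_5,\qquad g_3=f_3-4f_7,\qquad g_1+g_3=\sum b(n)u^n .
\]

Jacobi's theta constant and moduli for the nome $e^{\pi i\tau}=u^8$ are
\[
\vartheta=\frac{\eta(2z)^5}{\eta(z)^2\eta(4z)^2},\qquad
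k=\frac{4\eta(z)^4\eta(4z)^8}{\eta(2z)^{12}},\qquad
k'=\frac{\eta(z)^8\eta(4z)^4}{\eta(2z)^{12}} .
\]
The function $\lambda=k^2=1-k'^2$ satisfies $\partial\lambda=8\lambda(1-\lambda)\vartheta^4$. With $\mu=(kk'/4)^{1/4}$, a comparison of exponents gives
\[
(f_1,\ f_3,\ 4f_5,\ 4f_7)=(\mu k',\ \mu^3k',\ \mu k,\ \mu^3k)\,\vartheta^6 ,
\]
and hence
\begin{equation}\label{g}
g_1=\mu(k'+k)\vartheta^6,\qquad g_3=\mu^3(k'-k)\vartheta^6 .
\end{equation}
As $k,k',\vartheta^2$ have level 4 in $\tau$, the function $\mu$ has level 16.

For $j\in\{1,3\}$, let $j'\in\{1,3\}$ be congruent to $pj$ modulo 4.

\begin{lemma}\label{hecke}
For every odd prime $p$ we have $T_pg_j=\lambda_jg_{j'}$, where
\[
(\lambda_1,\lambda_3)=\begin{cases}(b(p),\,b(p))&\text{if }p\equiv1 \bmod 4,\\ (-8b(p),\,b(p))&\text{if }p\equiv3\bmod 4.\end{cases}
\]
In particular $f'=g_1+2\sqrt{-2}\,g_3$ is an eigenform of all these $T_p$.
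\end{lemma}

\begin{proof}
Let $L=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $M=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$; they generate $\G(2)$ modulo $\pm I$. The form $\vartheta^6$ is invariant under them in weight 3, and its only zero has order $3/2$ at $\lambda=\infty$. So $f_1,f_3,f_5,f_7$ vanish only at the cusps $\lambda=0,1,\infty$, to the orders
\[
(\tfrac18,\tfrac58,\tfrac34),\quad(\tfrac38,\tfrac78,\tfrac14),\quad(\tfrac58,\tfrac18,\tfrac34),\quad(\tfrac78,\tfrac38,\tfrac14).
\]
Thus $f_j$ transforms under $\langle L,M\rangle$ by $\psi^j$, for a character $\psi$ of order 8. Since all the orders are less than 1, every weight-3 form with character $\psi^j$ is a constant multiple of $f_j$.

The operator $T_p$ is a sum over $\G(16)\backslash\Delta$, where $\Delta$ consists of the integer matrices of determinant $p$ congruent to $\operatorname{diag}(1,p)$ modulo 16. We have $\Delta L^p=L\Delta$ and $\Delta M=M^p\Delta$. As $L^8\in\G(16)$ and $p^2\equiv1\bmod 8$, the form $T_pf_j$ has character $\psi^{pj}$. It is therefore a multiple of $f_{pj\bmod 8}$, determined by one coefficient. The expansions above give
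\[
T_5f_1=16f_5,\quad T_5f_5=f_1,\qquad T_3g_1=-8g_3,\quad T_3g_3=g_1 .
\]
So $T_5$ has eigenvalues $\pm4$ on $\langle f_1,f_5\rangle$, and $g_1$ spans the $4$-eigenspace. By commutativity, this line is preserved by $T_p$ if $p\equiv1\bmod4$, and by $T_pT_3$ if $p\equiv3\bmod 4$. Reading off the coefficient of $u$, we find $T_pg_1=b(p)g_1$ in the first case and $T_pg_3=b(p)g_1$ in the second. Applying $T_3$ gives the other two relations.
\end{proof}

\section{Two elliptic surfaces}

\subsection{The Tate curve}
For $n\ge3$ let $\CT_n$ be the regular formal model of the Tate curve $\mathbb G_m/u^{n\Z}$, with coordinate $X$ \cite[VII]{DR}. It is covered by $n$ affine planes, completed along $u=0$, with coordinates
\[
X_m=X/u^m,\qquad X'_m=u^{m+1}/X\qquad(m\in\Z/n).
\]
Only consecutive charts meet, and on their overlap $X_{m-1}=uX_m$. A series $h$ divisible by $u$ defines a regular 2-form
\[
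[h]=h\,\frac{du}u\wedge\frac{dX}X .
\]

\subsection{The surface of $\G_4$}
Tate's normal form for an elliptic curve with a point of order 5 at the origin is $y^2+(1+t)xy+ty=x^3+tx^2$. Its discriminant is $t^5(1-11t-t^2)$. Completing the square and extracting a fourth root of $t$, we obtain
\begin{equation}\label{E}
y^2=4x^2(x+t)+\big((1+t)x+t\big)^2,\qquad t=s^4 .
\end{equation}
Let $\zeta$ be the automorphism $s\mapsto is$, and let $G\cong\Z/5$ be generated by translation by the point of order 5. The forms $\omega_j=s^{j-1}ds\wedge dx/y$ are $G$-invariant, and $\zeta^*\omega_j=i^j\omega_j$.

\begin{lemma}\label{surface}
The surface \eqref{E} has a smooth projective model $\E$ over $\Z[1/2]$ with the following properties, where $j=1,2,3$.
\begin{enumerate}
\item Its completion along $s=0$ is $\CT_{20}$, on which $G$ acts by $X\mapsto u^4X$. The form $\omega_j$ is regular on $\E$ and restricts to $[h_j]$.
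\item The $i^j$-eigenspace of $\zeta^*$ on $H^2(\E(\C),\C)$ has basis $\omega_j,\overline\omega_{4-j}$.
\item $H^1_{\dR}(\E\otimes\overline\F_p)=0$ for every odd $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side $P(x,t)$ of \eqref{E} satisfies $P_t^2-4(x+1)^2P=-16x^5$ and $P(0,t)=t^2$. Hence the Weierstrass surface is smooth over $\Z[1/2]$ where $s\ne0,\infty$. The substitution $(x,y,t)=(t^2x_1-t,\ t^3y_1,\ -1/t_1)$ preserves the equation $y^2=P$, so $s=\infty$ behaves like $s=0$.

On the Tate curve $y^2+xy=x^3+O(w^5)$ of period $w^5$, the point $X=w$ has order 5 and coordinates $(w+\cdots,\,w^2+\cdots)$ in $\Z[[w]]$. Moving it to the origin and making its tangent horizontal gives $y^2+c_1xy+c_3y=x^3+c_2x^2$ with $c_2,c_3\in w+w^2\Z[[w]]$. Scaling by the unit $c_3/c_2$ gives the normal form, with $t=c_2^3/c_3^2\in w+w^2\Z[[w]]$. So over $\Z[1/2][[s]]=\Z[1/2][[u]]$ our curve is the Tate curve of period $u^{20}$. The standard blow-ups at $s=0,\infty$ replace these two fibres by 20-gons and produce $\E$, to which $\zeta$ and $G$ extend.

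(1) The function $t$ is a Hauptmodul for $\G^1(5)$, with its zero at $\infty$ and its pole at the other cusp of width 5. Write $\frac{dt}t\wedge\frac{dx}y=E\,\frac{dw}w\wedge\frac{dX}X$. Then $E=1+O(w)$ is a weight-3 form for $\G^1(5)$. The left side has a pole only along $t=0$, so $E$ vanishes at the other cusps and equals $E_1$. Likewise $tE=E_2$. Hence $\omega_j=[s^jE_1]=[h_j]$. Regularity at $s=\infty$ follows from $dx/y=s^{-4}dx_1/y_1$, which also shows that the Hodge bundle on the $s$-line is $\CO(4)$.

(2) The Euler number is $12\cdot4$, so $b_2=46$. The zero section and the fibre components span a subspace of dimension $2+19+19=40$ fixed by $\zeta$. The $\omega_j$ and their conjugates account for the remaining six dimensions.

(3) In characteristic $p$ we have $H^1(\CO)=H^0(\mathbb P^1,\CO(-4))=0$. If $\beta$ is a regular 1-form, then $ds\wedge\beta=\phi\,ds\wedge dx/y$ for a section $\phi$ of $\CO(4)$. This section vanishes at every singular fibre, because the fibration has a critical point there. There are at least six such fibres, so $\phi=0$. Since all fibres are reduced, $\beta$ then comes from a regular form on $\mathbb P^1$, and is zero.
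\end{proof}

\subsection{The correspondence}
Let $\E'$ be the universal generalized elliptic curve over $X(16)$. It is smooth and projective over $\Z[1/2,e^{2\pi i/16}]$, and its completion at the cusp $\infty$ is $\CT_{16}$ with $u=e^{2\pi i\tau/16}$ \cite{DR}. The cusp forms $g_j$ give regular 2-forms $[g_j]$ on $\E'$. Put $\gamma=8^{1/4}$.

\begin{prop}\label{corr}
There is an algebraic correspondence from $\E_\C$ to $\E'_\C$ which sends $\omega_j$ to $2\gamma^j[g_j]$ for $j=1,3$.
\end{prop}

\begin{proof}
Substitute $x=rt/(t-r)$ and $y=t^2S/(t-r)^2$ in \eqref{E}. This birational change gives
\begin{equation}\label{S}
S^2=(t-r)\big((1+r)^2t-r(1-r)^2\big),\qquad \omega_j=s^{j-1}ds\wedge\frac{dr}S .
\end{equation}
We shall see that for fixed $r$ this curve in $(s,S)$ is a double cover of a Jacobi quartic.

Put $\xi=-i\vartheta^2\log X$. The Jacobi function $\operatorname{cn}(\xi,k)$ has the periods $2\pi\vartheta^2$ and $2\pi\vartheta^2\tau$, and $\xi,k$ are invariant under $\G(16)$. So the theta quotients $x'=2k\operatorname{cn}\xi$ and $y'=2i\,dx'/d\xi$ are rational functions on $\E'$. With $c=k'^2-k^2$ they satisfy
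\[
y'^2=(x'^2-4k^2)(x'^2+4k'^2)=(x'^2+2c)^2-4,
\]
and along the fibres $dx'/y'=-\frac12\vartheta^2\,dX/X$.

Let $Z$ be a smooth projective model of the double cover $x'=v-c/v$ of $\E'$. On $Z$ put
\[
r=2kk'=(\gamma\mu)^4,\qquad s=\frac{\gamma\mu v}{k'+k},\qquad S=\frac{rv^2y'}{1+r}.
\]
Then $1\pm r=(k'\pm k)^2$, $c^2=1-r^2$ and $t=rv^4/(1+r)^2$. The equation in \eqref{S} becomes
\[
v^4y'^2=\big(v^4-(1+r)^2\big)\big(v^4-(1-r)^2\big),
\]
which holds because $x'^2+2c=v^2+c^2/v^2$. We thus have a dominant rational map $Z\to\E$. Our correspondence is pull-back to $Z$ followed by the trace to $\E'$.

From $r^2=4\lambda(1-\lambda)$ we get $dr/r=4c\vartheta^4du/u$. So $\omega_j$ pulls back to
\[
4(\gamma\mu)^j(k'+k)^{2-j}\vartheta^4\;\frac{c\,v^{j-3}dv}{y'}\wedge\frac{du}u .
\]
The traces of $v$ and $1/v$ are $x'$ and $-x'/c$. Modulo $du$, the trace of $c\,v^{j-3}dv$ is therefore $dx'$ for $j=1$ and $c\,dx'$ for $j=3$. Hence the trace of $\omega_j$ is
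\[
4(\gamma\mu)^j(k'\pm k)\vartheta^4\,\frac{dx'}{y'}\wedge\frac{du}u
=2\gamma^j\mu^j(k'\pm k)\vartheta^6\,\frac{du}u\wedge\frac{dX}X ,
\]
with the upper sign for $j=1$. Now use \eqref{g}.
\end{proof}

\section{Frobenius and Eichler integrals}

Fix an odd prime $p$. Let $W$ be the ring of Witt vectors of $\overline\F_p$, with Frobenius $\sigma$ and fraction field $K$. Given a place of $\overline\Q$ above $p$, choose an isomorphism $\C\cong\overline K$ inducing it. Then $\gamma\in W$, and we regard $\E,\E'$ and $\CT_n$ as defined over $W$.

\subsection{Crystalline Frobenius}
We use two standard facts.

\smallskip
\noindent(C1) Let $\CX$ be a smooth projective surface over $W$, or a formal surface which is locally the completion of a smooth one. There are $\sigma$-linear maps
\[
F:H^2_{\dR}(\CX)\to H^2_{\dR}(\CX),\qquad F_2:H^0(\CX,\Omega^2)\to H^2_{\dR}(\CX),
\]
with $p^2F_2\omega=F\omega$. They are functorial in $\CX$ at the level of complexes, and so exist also in equivariant cohomology for a finite group. If Frobenius lifts to an endomorphism $\varphi$ of $\CX$, then $F=\varphi^*$, and $F_2\omega$ is the class of the form $p^{-2}\varphi^*\omega$.

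\smallskip
\noindent(C2) For a smooth projective surface over $W$, cup product is a perfect pairing on $H^2_{\dR}\otimes K$, and $\langle Fx,Fy\rangle=p^2\sigma\langle x,y\rangle$. An algebraic correspondence between the generic fibres of two such surfaces induces a map on $H^2_{\dR}\otimes K$ which commutes with $F$.

\smallskip
For (C2) see \cite{Be, GM}. For (C1) see \cite[\S7]{BO} and \cite[I, \S1]{Kato}, where the construction is as follows. One embeds $\CX$ locally in a smooth formal scheme with a Frobenius lift $\varphi$, and takes the divided power envelope $D$, with ideal $J$. The complexes $J^{[2-\bullet]}\Omega_D^\bullet\subset\Omega_D^\bullet$ resolve $\Omega^2_\CX[-2]\subset\Omega_\CX^\bullet$, and $\varphi^*$ is divisible by $p^2$ on the smaller one because $p>2$. Two embeddings are compared through their product. This applies equally to completions, since $D$ is still locally a divided power polynomial algebra over $\CO_\CX$.

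\subsection{Expansion at a cusp}
Let $\CQ=uK[[u]]/uW[[u]]$. The operator $\Phi=V\sigma$ acts on $uK[[u]]$ and on $\CQ$. Below, $p^{-2}\Phi\tilde h$ is formed in $uK[[u]]$ and then reduced to $\CQ$.

\begin{lemma}\label{tate}
If $p\nmid n$, there is a $W$-linear map $e:H^2_{\dR}(\CT_n)\to\CQ$ such that, for all $h\in uW[[u]]$,
\[
eF=\Phi e,\qquad e[h]=\tilde h,\qquad e(F_2[h])=p^{-2}\Phi\tilde h .
\]
\end{lemma}

\begin{proof}
Expand a function on a chart or an overlap in powers of $u$ and $X_m$, and let $\ct$ denote the coefficient of $X_m^0$. This series in $u$ is unchanged by restriction to an overlap. A \v Cech cocycle of degree 2 consists of forms
\[
\alpha_m=A_m\frac{du}u\wedge\frac{dX_m}{X_m},\qquad \beta_m=B_m\frac{du}u+C_m\frac{dX_m}{X_m}
\]
on the $m$th chart and on its overlap with the preceding one. They are regular, so $u$ divides $A_m$ and $B_m$. Define
\[
e(\alpha,\beta)=\frac1n\sum_m\big(\partial^{-2}\ct A_m+\partial^{-1}\ct B_m\big).
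\]
A coboundary has $\alpha_m=d\theta_m$ and $\beta_m=\theta_m-\theta_{m-1}+d\phi_m$, where $\theta_m=P_m\,dX_m/X_m+Q_m\,du/u$. Since $X_{m-1}=uX_m$, we then have
\[
\ct A_m=\partial\ct P_m,\qquad \ct B_m=\ct(Q_m-Q_{m-1}-P_{m-1})+\partial\ct\phi_m .
\]
The $P_m$ and $Q_m$ cancel in the sum. What remains is $\frac1n\sum\ct\phi_m$ without its constant term, and this is integral. So $e$ is well defined.

Frobenius lifts to $\CT_n$ by $(u,X)\mapsto(u^p,X^p)$. The lift replaces $\ct A_m$ by $p^2\Phi\ct A_m$ and $\ct B_m$ by $p\Phi\ct B_m$. As $\partial\Phi=p\Phi\partial$, the three formulas follow from (C1).
\end{proof}

Let $H$ be the $(-1)$-eigenspace of $\zeta^2$ on $H^2_{\dR}(\E/W)$. It is stable under $F$, and it contains $\omega_j$ and $F_2\omega_j$ for $j=1,3$.

\begin{lemma}\label{H}
The $W$-module $H$ is free of rank 4, and $\det(F|H)$ has valuation 4. There is a $W$-linear map $e:H\to\CQ$ such that, for $j=1,3$,
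\[
eF=\Phi e,\qquad e(\omega_j)=\tilde h_j,\qquad e(F_2\omega_j)=p^{-2}V\tilde h_j .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{surface}(3) and universal coefficients, $H^1_{\dR}(\E/W)=0$ and $H^2_{\dR}(\E/W)$ is torsion-free. By Lemma \ref{surface}(2), $H$ has rank 4 and $G$ acts trivially on it. Cup product is nondegenerate on $H\otimes K$, so (C2) gives the valuation.

For $p\ne5$, restrict to $\CT_{20}$ and apply Lemma \ref{tate}. For $p=5$ we first divide by $G$. The $(-1)$-eigenspaces of $\zeta^2$ on $H^0_{\dR}(\E)$ and $H^1_{\dR}(\E)$ vanish. The spectral sequence $H^a(G,H^b_{\dR}(\E))\Rightarrow H^{a+b}_{\dR,G}(\E)$ therefore identifies the $(-1)$-eigenspace of $H^2_{\dR,G}(\E)$ with $H^G=H$, compatibly with $F$ and $F_2$. Since $G$ acts freely on $\CT_{20}$ with quotient $\CT_4$, we may restrict to $H^2_{\dR,G}(\CT_{20})=H^2_{\dR}(\CT_4)$ and apply Lemma \ref{tate} there.
\end{proof}

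\subsection{The second expansion}
The 2-forms in Proposition \ref{corr} are defined over $K$. After averaging the correspondence over its conjugates, we may assume that it is defined over $K$ too. Compose it with restriction to $\CT_{16}$ and the map of Lemma \ref{tate}, and divide by 2. By (C2) we obtain
\begin{equation}\label{e'}
e':H\to\CQ\otimes K,\qquad e'F=\Phi e',\qquad e'(\omega_j)=\gamma^j\tilde g_j .
\end{equation}
Here $\CQ\otimes K$ is the quotient of $uK[[u]]$ by the series with bounded denominators.

\begin{prop}\label{kernel}
The kernel of $e'$ is contained in the kernel of $e$.
\end{prop}

\begin{proof}
It suffices to show that $F$ is bijective on $N=\ker e'$. For then $e(\nu)=\Phi^me(F^{-m}\nu)$ for all $\nu\in N$ and all $m$, which forces every coefficient of $e(\nu)$ to vanish in $K/W$.

Let $R$ be the $K$-span of $g_1,g_3,Vg_1,Vg_3$. These series are independent, as their leading exponents show (for $p=3$, use also the coefficient of $u^7$). By Lemma \ref{hecke} and $UV=1$, the operator $U$ acts on $R$ with determinant $p^4$. So the determinant of $F_R=p^2U^{-1}\sigma$ has valuation 4. For $g\in R$, the series $V\widetilde{Ug}$ and $p^2\tilde g$ differ only in terms of exponent prime to $p$, and these have bounded denominators. Hence the map
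\[
R\to\CQ\otimes K,\qquad g\mapsto\tilde g,
\]
carries $F_R$ to $\Phi$. Its kernel $R_0$ is spanned by the lattice $\{g\in R:\tilde g\in W[[u]]\}$, which is visibly preserved by $F_R^{-1}=p^{-2}\sigma^{-1}U$. So $\det(F_R|R_0)$ has valuation at most 0, and $\det(F_R|R/R_0)$ has valuation at least 4.

By \eqref{e'}, the image of $H\otimes K$ contains $R/R_0$. Thus $H\otimes K$ has an $F$-stable filtration with three graded pieces, the first two being $N\otimes K$ and $R/R_0$. On each piece $\det F$ has nonnegative valuation, because $F$ preserves the lattice $H$. The three valuations add up to 4 by Lemma \ref{H}. Therefore $\det(F|N)$ is a unit.
\end{proof}

\section{ASD congruences for $\langle h_1,h_3\rangle$}

Define $\varepsilon$ as follows, the congruences being taken at the chosen place above $p$. For $p\equiv1\bmod4$, it is the fourth root of unity congruent to $2^{(p-1)/4}$. For $p\equiv3\bmod4$, it is the square root of $2\left(\frac2p\right)$ congruent to $2^{(p+1)/4}$. Put
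\[
(A_1,A_3)=\begin{cases}\big(\varepsilon b(p),\ \varepsilon^{-1}b(p)\big)&\text{if }p\equiv1\bmod4,\\[2pt]
\big(-2\big(\tfrac2p\big)\varepsilon b(p),\ 2\varepsilon b(p)\big)&\text{if }p\equiv3\bmod4 .\end{cases}
\]
Let $B=p^2$ if $p\equiv1\bmod8$, and $B=-p^2$ otherwise.

\begin{theorem}\label{uniform}
Let $p$ be an odd prime, and fix any place above it. For $j=1,3$ and all $n\ge1$, the coefficient of $u^n$ in
\[
Uh_j-A_jh_{j'}+BVh_j
\]
is divisible by $(np)^2$ at that place.
\end{theorem}

\begin{theorem}[Atkin, Li and Long]\label{main}
For every odd prime $p$, the following basis of $\langle h_1,h_3\rangle$ satisfies the ASD congruences at $p$ given by the polynomials shown.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$p \bmod 8$&basis&polynomial\\ \hline
1&$h_1$ and $h_3$&$T^2-\operatorname{sgn}(p)a_1(p)T+p^2$\\ \hline
5&$h_1$&$T^2+4ia_5(p)T-p^2$\\
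&$h_3$&$T^2-4ia_5(p)T-p^2$\\ \hline
3&$h_1\pm h_3$&$T^2\pm2\sqrt{-2}\,a_3(p)T-p^2$\\ \hline
7&$h_1\pm ih_3$&$T^2\mp8\sqrt{-2}\,a_7(p)T-p^2$\\ \hline
\end{tabular}
\end{center}
Here $\operatorname{sgn}(p)=\pm1$ is congruent to $2^{(p-1)/4}$ modulo $p$.
\end{theorem}

The definition of an ASD congruence in \cite{ALL} also asks that all conjugates of $A$ have absolute value at most $2p$. Each $A$ in the table is a root of unity times the $T_p$-eigenvalue of $f'$, so this is Deligne's bound \cite{De2} for the eigenform $f'$.

\subsection{Proof of Theorem \ref{uniform}}
We first check that
\begin{equation}\label{AB}
A_j\,\sigma(\gamma)^{j'}=\lambda_j\gamma^j,\qquad B\,\sigma^2(\gamma)^j=\chi_{-4}(p)p^2\gamma^j .
\end{equation}
Write $\sigma(\gamma)=\kappa\gamma$. Then $\kappa\equiv\gamma^{p-1}\bmod p$ and $\kappa^2=\left(\frac2p\right)$. So $\sigma^2(\gamma)/\gamma=\kappa^{p+1}$ equals $-1$ for $p\equiv5\bmod8$ and $1$ otherwise, which gives the second formula. If $p\equiv1\bmod4$, then $\kappa\varepsilon\equiv16^{(p-1)/4}\equiv1$, so $\kappa=\varepsilon^{-1}$. If $p\equiv3\bmod4$, then $\gamma^2/\kappa$ has square $8\left(\frac2p\right)$ and is congruent to $8^{(3-p)/4}\equiv2^{(p+5)/4}$, so $\gamma^2/\kappa=2\varepsilon$. In both cases the first formula follows.

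Now consider the element
\[
\nu=\omega_j-A_jF_2\omega_{j'}+(B/p^2)\,FF_2\omega_j
\]
of $H$. By \eqref{e'}, \eqref{AB} and Lemma \ref{hecke},
\[
\gamma^{-j}e'(\nu)=\tilde g_j-\frac{\lambda_j}{p^2}V\tilde g_{j'}+\frac{\chi_{-4}(p)}{p^2}V^2\tilde g_j
=\sum_{\substack{n\equiv j\ (4)\\ p\nmid n}}\frac{b(n)}{n^2}u^n .
\]
The last series is integral, so $e'(\nu)=0$. Proposition \ref{kernel} gives $e(\nu)=0$. By Lemma \ref{H} this says that
\[
\tilde h_j-\frac{A_j}{p^2}V\tilde h_{j'}+\frac B{p^4}V^2\tilde h_j\in W[[u]] .
\]
The coefficient of $u^{np}$ here is $(np)^{-2}$ times the coefficient of $u^n$ in $Uh_j-A_jh_{j'}+BVh_j$. \qed

\subsection{Proof of Theorem \ref{main}}
For $p\equiv1,5,3,7\bmod8$ we have $b(p)=a_1(p)$, $4a_5(p)$, $a_3(p)$, $-4a_7(p)$ respectively. In the first case $\varepsilon=\operatorname{sgn}(p)$. In the other three, $p$ splits in the quadratic field $\Q(\varepsilon)$, and the two places give opposite values of $\varepsilon$. Choose the place at which $\varepsilon=-i$, $-\sqrt{-2}$, $-\sqrt2$ respectively.

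For $p\equiv1\bmod4$ the table is now Theorem \ref{uniform} itself. For $p\equiv3\bmod8$ we have $A_1=A_3=-2\sqrt{-2}\,a_3(p)$, so $h_1\pm h_3$ satisfies \eqref{asd} with $A=\pm A_3$. For $p\equiv7\bmod8$ we have $-A_1=A_3=8\sqrt2\,a_7(p)$, so $h_1\pm ih_3$ satisfies \eqref{asd} with $A=\pm iA_3$. \qed

\section{Modularity of the Scholl representation}

Let $\rho_-$ be the representation of $G_\Q$ on the $(-1)$-eigenspace of $\zeta^2$ in $H^2(\E_{\overline\Q},\overline\Q_l)$. By the Leray spectral sequence, it is the part of Scholl's representation belonging to $\langle h_1,h_3\rangle$. Complex conjugation interchanges the $(\pm i)$-eigenspaces of $\zeta^*$, so $\rho_-$ is induced from the representation $\rho_i$ of $G_{\Q(i)}$ on the $i$-eigenspace.

We use geometric Frobenius elements. Let $\rho'$ be Deligne's representation \cite{De1} attached to $f'$, whose trace at $p\nmid 2l$ is the $T_p$-eigenvalue of $f'$. Let $\chi$ be the quartic character of $\operatorname{Gal}(\Q(i,2^{1/4})/\Q(i))$ whose value at an odd prime $\mathfrak p$ is congruent to $8^{(N\mathfrak p-1)/4}$ modulo $\mathfrak p$.

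\begin{theorem}[Atkin, Li and Long]
The representations $\rho_i$ and $\rho'|_{G_{\Q(i)}}\otimes\chi$ agree up to semisimplification. Consequently, at each prime $p\nmid2l$ the $L$-factor of $\rho_-$ is that of the Rankin--Selberg product $f'\times h(\chi)$, where $h(\chi)$ is the cusp form for $GL_2$ over $\Q$ induced from $\chi$.
\end{theorem}

\begin{proof}
By the Chebotarev and Brauer--Nesbitt theorems, it suffices to compare traces at primes $\mathfrak p$ above $p\equiv1\bmod4$, $p\ne l$. Work at a place above $\mathfrak p$. Then $i\in\Z_p$, and $\kappa=\sigma(\gamma)/\gamma$ is the value of $\chi$ at $\mathfrak p$.

For $j=1,3$, let $H_j$ be the $i^j$-eigenspace of $\zeta^*$ in $H^2_{\dR}(\E/\Q_p)$. It is a plane on which $F$ acts linearly. Let $R_j=\Q_pg_j+\Q_pVg_j$. The eigenvalues of $F_R=p^2U^{-1}$ on $R_j$ are the roots $\alpha,\beta$ of $T^2-b(p)T+p^2$. Only a unit root can occur on $R_j\cap R_0$, since $F_R^{-1}$ preserves a lattice there. By \eqref{e'}, the map $\gamma^{-j}e'$ sends $\Q_p[F]\omega_j$ onto $R_j/(R_j\cap R_0)$ and carries $F$ to $\kappa^jF_R$. So the nonunits among $\kappa^j\alpha,\kappa^j\beta$ are eigenvalues of $F$ on $H_j$, with multiplicity.

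If $\alpha$, say, is a unit, then $\beta$ is not, and $\kappa^{-1}\beta$ occurs on $H_3$. Since $H_1$ is dual to $H_3$, the eigenvalue $p^2/(\kappa^{-1}\beta)=\kappa\alpha$ occurs on $H_1$. In every case, then, $F$ has trace $\kappa b(p)$ on $H_1$.

Let $L_m$ be the number of fixed points of $\zeta^m$ composed with Frobenius on $\E$ modulo $\mathfrak p$. By the Lefschetz formula, the trace of Frobenius on the $i$-eigenspace is $\frac14\sum_{m=0}^3i^{-m}L_m$ in both crystalline and $l$-adic cohomology. Hence $\rho_i$ has trace $\kappa b(p)$ at $\mathfrak p$, as does $\rho'\otimes\chi$.

The last assertion follows by induction to $G_\Q$, since both $\rho_-$ and $\rho'\otimes\operatorname{Ind}\chi$ are unramified outside $2l$.
\end{proof}

\end{document}
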